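\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{\bf Commutativity and time dependence of symmetries
of evolution systems without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, up to finite-dimensional spaces, the commutators of
time-independent symmetries of any nondegenerate weakly diagonalizable
$s$-component evolution system with time-independent coefficients and finitely
many nonlocal variables. These symmetries have an ideal of codimension at most
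$s$ with finite-dimensional derived algebra. If there are nondegenerate
symmetries of arbitrarily high order, the centre of this ideal has finite
codimension. In particular, the time-independent symmetries of every scalar
equation of order at least two have an abelian ideal of finite codimension.
No scaling, polynomiality or recursion operator is assumed, and the bound $s$
is attained. We also bound the number of time-dependent symmetries and give a
finite criterion for master symmetries.
\end{abstract}

\section{Introduction}

The higher symmetries of an integrable evolution equation commute as a rule
\cite{hs}, but the known proofs need additional structure. Tu \cite{tu}
treated scalar polynomial equations with constant coefficients. The symbolic
method, see e.g.\ \cite{sw,mnw}, relies on expansions in powers of the
dependent variables. Sergyeyev \cite{s0} considered the much wider class of
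nondegenerate weakly diagonalizable (NWD) systems with constraints. He proved
commutativity and time-independence of symmetries, provided that the system
and the symmetries are homogeneous under a scaling and that the symmetries of
low order avoid certain weights. His later commutativity results \cite{s4}
require a recursion operator which is either hereditary or homogeneous.

In this paper we drop all these assumptions. Plain commutativity then fails,
and Theorem~\ref{t1} says by how much. The time-independent symmetries that
preserve the formal symmetries form an ideal of codimension at most $s$. Their
commutators span a finite-dimensional space, whereas any other symmetry has
commutators of arbitrarily high order. For systems with nondegenerate
symmetries of arbitrarily high order, the centre of the ideal has finite
codimension. A forced Burgers equation shows that the bound $s$ is sharp and
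that the first failure of commutativity can occur at arbitrarily high order.
Hence no test on low order symmetries alone, like that of \cite{s0}, can ensure
commutativity in general.

It has also been observed \cite{ss} that local time-dependent higher symmetries
seem to occur only for linearizable equations. Theorem~\ref{t2} proves a form
of this observation, up to a finite-dimensional space, for systems with
nontrivial canonical densities. Its commutativity statements allow
time-dependent coefficients.

Our starting point is the classical theory of formal symmetries
\cite{is,sok,msy}. In particular, for local systems Proposition~\ref{p2} is
known: the estimate in it goes back to Lemma~11 of Sokolov \cite{sok}, which we
quote after \cite[Section~4]{s4}. Letting symmetries act by vector fields in a
spectral parameter is familiar from \cite{os}, and restricting them to
stationary solutions from \cite{nov}. What appears to be new is the finiteness
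statements for general NWD systems and the structure theorems derived from
them. Unlike \cite{s0}, we admit only finitely many nonlocal variables and
require symmetries to act on them. For local symmetries this makes no
difference.

Section~2 fixes the notation. Section~3 shows that time-independent symmetries
of bounded order form a finite-dimensional space. Section~4 studies the action
of symmetries on formal symmetries. Section~5 contains the main results and
examples.

\section{Basic definitions and conventions}

We consider an evolution system with constraints
\begin{equation}\label{sys}
\p u/\p t=F,\qquad \p\omega/\p x=X,\qquad \p\omega/\p t=Y
\end{equation}
for $u=(u^1,\dots,u^s)^T$ and $\omega=(\omega_1,\dots,\omega_c)^T$, where
$0\le c<\infty$. Here $F,X,Y$ depend on $x,t,\omega$ and finitely many
$u_j=\p^ju/\p x^j$, and are analytic at a fixed base point. Let $\K_k$ be the
field of germs at this point of complex meromorphic functions of
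$x,t,\omega,u_0,\dots,u_k$. Put $\K=\bigcup_k\K_k$, and let $\T\subset\K$
consist of the functions of $t$ alone. The total derivatives
\[
D=\p_x+\sum_j u_{j+1}\p_{u_j}+X\p_\omega,\qquad
D_t=\p_t+\sum_j D^j(F)\p_{u_j}+Y\p_\omega
\]
are required to commute. As in \cite{s0}, we assume throughout that {\em every
locally defined analytic function annihilated by $D$ depends on $t$ only}.
For $c=0$ this is automatic. We write $\im D=D(\K)$.

We use formal series $\sum_{j\le p}b_jD^j$ over $\K$, multiplied by the Leibniz
rule, and write $O(D^k)$ for a series of degree at most $k$. The following
facts on scalar series are standard \cite{sok,hs}. They form a skew field. A
series with leading term $\kappa^pD^p$, $p>0$, has a $p$th root with leading
term $\kappa D$. Further,
\begin{equation}\label{lead}
[bD^p+\cdots,\ eD^q+\cdots]=\bigl(pbD(e)-qeD(b)\bigr)D^{p+q-1}+\cdots .
\end{equation}
Finally, $\res[B,C]\in\im D$, where $\res$ is the coefficient of $D^{-1}$
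\cite{adler}.

The linearization of $f\in\K$ is the row of series
\[
f'=\sum_j f_{u_j}D^j+f_\omega\,\omega',\qquad
\omega'=(D-X_\omega)^{-1}\circ\sum_jX_{u_j}D^j .
\]
It satisfies $(Df)'=D\circ f'$. From now on (\ref{sys}) is an {\em NWD system}
\cite{s0}. This means that $F'=\Phi D^n+\cdots$ with $n\ge2$, where $\Phi$ has
distinct nonzero eigenvalues at the base point. Thus
$\Gamma\Phi\Gamma^{-1}=\diag(\kappa_1^n,\dots,\kappa_s^n)$ with analytic
$\Gamma$ and $\kappa_a$. Every scalar equation of order $n\ge2$ is NWD at a
generic point.

Fix $N\ge n$ such that the entries of $F,X,Y,\Gamma$ and all $\kappa_a$ lie in
$\K_N$. Then $\deg\omega'<N$. So for $k\ge N$ we have $f\in\K_k$ if and only if
$\deg f'\le k$, and $f_{u_k}$ is the coefficient of $D^k$ in $f'$.

A {\em symmetry} is a vector field
\begin{equation}\label{vf}
\delta=\sum_jD^j(P)\p_{u_j}+w\p_\omega,\qquad P\in\K^s,\quad w\in\K^c,
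\end{equation}
that commutes with $D$ and $D_t$. Its {\em order} is $\deg P'$. It is
{\em nondegenerate} if the leading coefficient of $P'$ is invertible. The
symmetries form a Lie algebra $S$ over $\C$. If (\ref{sys}) is
time-independent, $\g$ denotes the subalgebra of time-independent symmetries.
The subspaces of symmetries of order at most $k$ are denoted by $S_k$ and
$\g_k$.

For $\xi\in S+\C D_t$ and $f\in\K$ we have
\begin{equation}\label{lin}
(\xi f)'=\xi(f')+f'\circ(\xi u)',
\end{equation}
where $\xi$ acts on series coefficientwise. Indeed, the difference $E(f)$ of
the two sides obeys the chain rule, vanishes on $x,t,u_j$, and satisfies
$E(Df)=D\circ E(f)$. Hence $(D-X_\omega)\circ E(\omega)=0$, and so $E=0$.

\section{Symmetries of bounded order}

For $M>N$ let $\hat D$ be obtained from $D$ by omitting the terms with
$\p_{u_j}$, $j\ge M$. In the next lemma $t$ is a parameter.

\begin{lem}\label{l1}
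{\rm(a)} Let $\Delta$ be a $\K_M$-space of vector fields in
$x,\omega,u_0,\dots,u_M$ that is closed under commutators and contains $\hat D$
and all $\p_{u^a_M}$. Then $\Delta$ contains all vector fields in these
variables.

{\rm(b)} The rows $z'$, where $z$ runs over the components of
$\omega,u_0,u_1,\dots$, are linearly independent over $\K$.
\end{lem}
{\em Proof.} (a) Otherwise the Frobenius theorem gives, near a generic point, a
first integral of $\Delta$ that is not a function of $t$ alone. It is
annihilated by $D$, contrary to our assumption.

(b) To each relation $\sum b_zz'=0$ assign the form $\sum b_z(dz-D(z)\,dx)$.
The space of these forms is stable under the Lie derivative along $D$, because
$(Df)'=D\circ f'$. It is finite-dimensional, because a relation cannot involve
$u_j$ with $j\ge N$. Choose $M>N$ so that it has a basis with coefficients in
$\K_{M-1}$, and let $\Omega$ be the $\K_M$-span of this basis. The vector
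fields that annihilate $\Omega$ and whose Lie derivatives preserve $\Omega$
satisfy the hypotheses of (a). Hence $\Omega=0$. $\square$

\medskip
We shall use Gabber's theorem \cite{gab}. Let $\mathcal D$ be a filtered
$\mathbb Q$-algebra such that $\mathrm{gr}\,\mathcal D$ is commutative and
Noetherian. Let $\mathcal M$ be a $\mathcal D$-module with the filtration
defined by a finite set of generators. Then the radical of the annihilator of
$\mathrm{gr}\,\mathcal M$ is closed under the Poisson bracket.

\begin{prop}\label{p1}
If {\rm(\ref{sys})} is time-independent, then $\dim\g_k<\infty$ for all $k$.
\end{prop}
{\em Proof.} Let $k\ge0$ and $\delta\in\g_k$. Consider the column
$y=(y_0,\dots,y_N,w)$, where $y_j=\delta u_j$ and $w=\delta\omega$. It
determines $\delta$, and by (\ref{lin}) its entries lie in $\K_{N+k}$.

We have $Dy_j=y_{j+1}$ for $j<N$, and $Dw=\delta X$ is linear in $y$. Put
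$m=N+1-n$, so that $0<m<N$. The function $D^mF$ has linearization
$\Phi D^{N+1}+\cdots$. Applying $\delta$ to $D_tu_m=D^mF$, we see that
$D_ty_m-\Phi Dy_N$ is linear in $y$. Thus, for $M=2N+k$,
\begin{equation}\label{det}
\p_{u_M^a}y=0,\qquad \hat Dy=B_0y+B_1\hat D_ty,\qquad B_1^2=0.
\end{equation}
Here $\hat D_t$ is $D_t-\p_t$ with the terms $\p_{u_j}$, $j>N+k$, omitted. The
matrices $B_0,B_1$ do not depend on $\delta$, and the only nonzero block of
$B_1$ is in position $(N,m)$.

Let $\K^\circ$ be the field of time-independent elements of $\K_M$, and
$\mathcal D$ the ring of differential operators in $x,\omega,u_0,\dots,u_M$
over $\K^\circ$. Let $\mathcal M$ be the $\mathcal D$-module with generators
$y$ and relations (\ref{det}), and $J$ the radical of the annihilator of
$\mathrm{gr}\,\mathcal M$. Write $\sigma$ for the principal symbol. In
$\mathrm{gr}\,\mathcal M$ we have
$\sigma(\hat D)^2y=\sigma(\hat D_t)^2B_1^2y=0$. So $J$ contains the symbols of
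$\hat D$ and of all $\p_{u_M^a}$.

By Gabber's theorem, the vector fields with symbols in $J$ are closed under
commutators. By Lemma~\ref{l1}(a), applied to their $\K_M$-span, they include
all vector fields over $\K^\circ$. Hence $\dim_{\K^\circ}\mathcal M<\infty$.

Each $\delta\in\g_k$ defines a $\mathcal D$-homomorphism
$\mathcal M\to\K^\circ$. Such homomorphisms are independent over $\K^\circ$ if
they are independent over $\C$, as one sees by differentiating a shortest
relation. Therefore $\dim\g_k\le\dim_{\K^\circ}\mathcal M$. $\square$

\section{Action of symmetries on formal symmetries}

Let $\R=\K_N[u_{N+1},u_{N+2},\dots]$. There is a matrix series
$T=\Gamma+O(D^{-1})$ such that $V=TF'T^{-1}+D_t(T)T^{-1}$ is diagonal, see
\cite{msy} and \cite[Section~4]{s0}. The recursion for its coefficients uses
only $\Gamma^{\pm1}$, ring operations, $D$, $D_t$ and division by differences
of eigenvalues of $\Phi$. So the coefficients of $T^{\pm1}$ and $V$ lie in
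$\R$, and they are time-independent if (\ref{sys}) is.

For $\xi\in S+\C D_t$ put
\[
A_\xi=T(\xi u)'T^{-1}+\xi(T)T^{-1},\qquad \nabla_\xi B=\xi(B)-[A_\xi,B].
\]
Thus $A_{D_t}=V$, and we abbreviate $\nabla_{D_t}$ to $\nabla_t$. From
(\ref{lin}) we obtain
\begin{equation}\label{flat}
A_{[\xi,\eta]}=\xi(A_\eta)-\eta(A_\xi)-[A_\xi,A_\eta],\qquad
[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]} .
\end{equation}
In particular, for $\delta\in S$,
\begin{equation}\label{at}
\nabla_tA_\delta=\delta(V)=O(D^n).
\end{equation}

Write $V=\diag(V_1,\dots,V_s)$. By (\ref{at}), an off-diagonal entry $B$ of
$A_\delta$ satisfies $D_tB=V_aB-BV_b$ with $a\ne b$. If $B\neq0$, the
right-hand side has degree $n+\deg B$, which is impossible. So
$A_\delta=\diag(A^1_\delta,\dots,A^s_\delta)$. For $k\ge0$ we have
$\delta\in S_k$ if and only if $\deg A^a_\delta\le k$ for all $a$.

We can therefore work with scalar series, one index $a$ at a time, and we often
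omit $a$. Let $\F=\F_a$ be the skew field of scalar series annihilated by
$\nabla_t$, that is, of {\em formal symmetries} of infinite rank. By
(\ref{flat}), each $\nabla_\delta$ preserves $\F$. Since $n\ge2$, formula
(\ref{lead}) gives
\begin{equation}\label{star}
\deg B=p,\quad\deg\nabla_tB<p+n-1\quad\Longrightarrow\quad
B=\beta\kappa^pD^p+\cdots,\quad\beta\in\T .
\end{equation}
By (\ref{at}) this applies to $A_\delta^a$ whenever its degree is at least $2$.

\begin{lem}\label{l2}
The coefficients of every symmetry lie in $\R$.
\end{lem}
{\em Proof.} Suppose first that a column $h$ over $\K$ is such that $(D-B)h$
has entries in $\R$, where $B$ is a matrix over $\K_N$. For $j>N$,
\[
\p_{u^a_j}h=\p_{u^a_{j+1}}\bigl((D-B)h\bigr)-(D-B)\p_{u^a_{j+1}}h .
\]
By descending induction all these derivatives have entries in $\R$. Hence so
does $h$.

Now write $A^a_\delta=\sum b_jD^j$. For $j\ge2$, the coefficient of $D^{j+n-1}$
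in (\ref{at}) expresses $n\kappa^{n+j}D(\kappa^{-j}b_j)$ as a polynomial in the
$b_i$ with $i>j$, the coefficients of $V$, and their total derivatives. By
descending induction $b_j\in\R$ for $j\ge2$. Hence $P_{u_j}$ has entries in
$\R$ for $j>N$, and $P\in\R^s$. Finally,
$(D-X_\omega)w=\sum_jX_{u_j}D^jP$ gives $w\in\R^c$. $\square$

\medskip
Suppose that $L\in\F$ has degree $1$. We call $\xi\in S+\C D_t$ {\em tame} if
\[
\nabla_\xi L=f_\xi(L),\qquad f_\xi\in\C((\lambda^{-1})),\quad\deg f_\xi\le1 .
\]
The field $D_t$ is tame, with $f_{D_t}=0$. Below, $\equiv$ means equality
modulo terms of degree at most $1$ in $\lambda$.

\begin{lem}\label{l3}
The tame fields form a Lie algebra, and $\xi\mapsto f_\xi\p_\lambda$ is a
homomorphism. For tame $\xi$ there is a unique $\pi_\xi\in\lambda^2\T[\lambda]$
with $A_\xi=\pi_\xi(L)+O(D)$. For tame symmetries $\delta,\varepsilon$,
\begin{align}
\pi_{[\delta,\varepsilon]}&\equiv
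f_\delta\,\p_\lambda\pi_\varepsilon-f_\varepsilon\,\p_\lambda\pi_\delta,
\label{com}\\
\p_t\pi_\delta&\equiv f_\delta\,\p_\lambda\pi_{D_t}.\label{time}
\end{align}
\end{lem}
{\em Proof.} The derivation $\nabla_\xi$ acts on $\C((L^{-1}))$ as
$f_\xi\p_\lambda$, so the first claim follows from (\ref{flat}).

We have $[A_\xi,L]=\xi(L)-f_\xi(L)=O(D)$. By (\ref{lead}), a series $B$ of
degree $j\ge2$ with $[B,L]=O(D)$ has the same leading term as $\beta L^j$ for
some $\beta\in\T$. Successive subtraction yields $\pi_\xi$.

Substitute $A_\xi=\pi_\xi(L)+O(D)$ and $A_\eta=\pi_\eta(L)+O(D)$ into
(\ref{flat}). The series $\pi_\xi(L)$ and $\pi_\eta(L)$ commute, and the
commutator of the two remainders is $O(D)$. Hence
\[
A_{[\xi,\eta]}=\nabla_\xi\bigl(\pi_\eta(L)\bigr)
-\nabla_\eta\bigl(\pi_\xi(L)\bigr)+O(D).
\]
Taking $(\xi,\eta)=(\delta,\varepsilon)$ and $(D_t,\delta)$ gives (\ref{com})
and (\ref{time}). $\square$

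\medskip
For a time-independent system we call the index $a$ {\em unbounded} if the
degrees of $A^a_\delta$, $\delta\in\g$, are not bounded above, and
{\em bounded} otherwise.

\begin{prop}[cf.\ \cite{is,sok,s4}]\label{p2}
If $a$ is unbounded, then $\F_a$ contains a time-independent series $L$ of
degree $1$. Every $\delta\in\g$ is tame, and $\deg f_\delta\le2-n$.
\end{prop}
{\em Proof.} All series in this proof are time-independent, so $\beta$ in
(\ref{star}) is a constant. Call $B=\kappa D+\cdots$ a $p$-approximation if
$\deg\nabla_tB\le n+1-p$. Then $\deg\nabla_t(B^j)\le n+j-p$ for all integers
$j$. If $A_\delta=\beta\kappa^pD^p+\cdots$ has degree $p\ge2$, then
$(A_\delta/\beta)^{1/p}$ is a $p$-approximation by (\ref{at}).

Let $B$ be a $p$-approximation and $\tilde B$ a $q$-approximation, $q>p$. If
$j=\deg(B-\tilde B)>2-p$, then by (\ref{star}) we can lower this degree by
adding a constant multiple of $\tilde B^j$ to $\tilde B$. As $j\le0$, the
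result is still a $q$-approximation. So we may arrange that
$\deg(B-\tilde B)\le2-p$. Repeating this with $p\to\infty$ gives a sequence
converging to some $L\in\F$.

By (\ref{star}) and successive subtraction, the time-independent elements of
$\F$ form the field $\C((L^{-1}))$. In particular $\nabla_\delta L$ lies in it.
In the same way, (\ref{at}) gives $A_\delta=\pi_\delta(L)+O(D)$ with
$\pi_\delta\in\lambda^2\C[\lambda]$. Hence $\nabla_\delta L=O(D)$, and $\delta$
is tame. Now (\ref{time}) reads $f_\delta\p_\lambda\pi_{D_t}\equiv0$, and
$\deg\pi_{D_t}=n$. $\square$

\medskip
The next result allows arbitrary time dependence. Its first assertion should be
compared with \cite[Proposition~2]{s0}, which treats formal symmetries of
finite rank but needs $m\le n-2$.

\begin{prop}\label{p3}
Let $L\in\F$ have degree $1$, and put $\rho_j=\res L^j$. Suppose that some
$\rho_j\notin\im D$, and let $m$ be the least such $j$. Then
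$\F=\C((L^{-1}))$. For every $\delta\in S$, either $\delta$ is tame or
$\deg\nabla_\delta L=m+1$.
\end{prop}
{\em Proof.} Suppose that $\F\ne\C((L^{-1}))$. Then the leading term of some
element of $\F$ is not a constant multiple of that of a power of $L$. Dividing
by this power and using (\ref{star}), we get $C=\gamma+O(D^{-1})\in\F$ with
$\gamma\in\T$ and $\dot\gamma\ne0$. We claim that for every
$B=bD^p+\cdots\in\F$,
\begin{equation}\label{bc}
[B,C]=(p/n)\,\dot\gamma\,b\,\kappa^{-n}D^{p-n}+O(D^{p-n-1}).
\end{equation}

This is a case of formula (8) of \cite{s0}; here is a proof. Put $U=V^{1/n}$.
Since $[V,B]=D_tB=O(D^p)$, formula (\ref{lead}) gives $B=B_0+B_1$, where $B_0$
is a $\T$-linear combination of powers of $U$ and $\deg B_1\le p+1-n$. Likewise
$C=C_0+C_1$ with $\deg C_1\le1-n$. Then
$[B,C_0]=[B_1,C_0-\gamma]=O(D^{p-n-1})$. Further,
$[U^n,C_1]=D_tC=\dot\gamma+O(D^{-1})$, so $[U,C_1]$ has leading term
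$\dot\gamma\kappa^{1-n}D^{1-n}/n$. Finally,
$[B,C_1]=b\kappa^{-p}[U^p,C_1]+O(D^{p-n-1})$, which proves (\ref{bc}).

The series $G=[L,C]L^{-1}\in\F$ has leading term
$\dot\gamma\kappa^{-n}D^{-n}/n$. Let $E\in\F$ have degree $j\ge-1$. Then
$j+n\ne0$, and by (\ref{bc}) the series
\[
E-\frac1{j+n}\,[EG^{-1},C]\in\F
\]
has degree less than $j$. By induction, $E$ is a sum of commutators and a
series $O(D^{-2})$. Thus $\res E\in\im D$. For $E=L^m$ this is a contradiction,
so $\F=\C((L^{-1}))$.

It follows that $\nabla_\delta L=f(L)$ with $f\in\C((\lambda^{-1}))$. Suppose
that $\deg f=d+1$, where $d\ge1$ and $d\ne m$. Put $j=m-d\neq0$ and take
residues in $\nabla_\delta L^j=jL^{j-1}f(L)$. Modulo $\im D$, the left-hand
side gives $\delta\rho_j$, which lies in $\im D$ because $j<m$. The right-hand
side gives a nonzero constant multiple of $\rho_m$, a contradiction. $\square$

\begin{lem}\label{l4}
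A finite-dimensional subalgebra of $\C[[\lambda^{-1}]]\p_\lambda$ has dimension
at most $1$. A finite-dimensional subalgebra of
$\lambda\C[[\lambda^{-1}]]\p_\lambda$ has dimension at most $2$.
\end{lem}
{\em Proof.} In the first case, let $j$ be the least degree of a nonzero
element. If the dimension exceeds $1$, there is also an element of degree $i$
with $j<i\le0$. Their commutator is nonzero and has degree $i+j-1<j$, which is
impossible. In the second case, the elements of degree at most $0$ form a
subalgebra of codimension at most $1$. $\square$

\section{Symmetry algebras of NWD systems}

Formula (\ref{com}) will show that certain derived algebras are
finite-dimensional. This alone does not give a large centre, as the
infinite-dimensional Heisenberg algebra shows. We first exclude that
possibility.

\begin{prop}\label{p4}
Let $\mathfrak h\subset S$ be a subalgebra containing nondegenerate symmetries
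of arbitrarily high order. If $\mathfrak d=[\mathfrak h,\mathfrak h]$ is
finite-dimensional, then the centre of $\mathfrak h$ has finite codimension in
$\mathfrak h$.
\end{prop}
{\em Proof.} We shall restrict symmetries to the zero set of one symmetry of
high order.

{\em Step 1: choice of the symmetry.} Define the {\em position} of a nonzero
row of series as $(j,a)$, where $j$ is its degree and $a$ is the number of its
last entry of degree $j$. Order positions lexicographically. Let
$z_1,\dots,z_r$ be the components of $\omega,u_0,\dots,u_N$. By
Lemma~\ref{l1}(b) and Gaussian elimination, there is an invertible matrix
$(b_{ik})$ over $\K$ such that the rows $\alpha_i=\sum_kb_{ik}z_k'$ have
distinct positions $(d_i,a_i)$, with coefficient $1$ at these positions. Note
that $d_i\le N$.

Choose $q>N$ so that $\K_q$ contains all $b_{ik}$, the entries of the leading
coefficients of all $\alpha_i$, and the components of $\varepsilon u$ and
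$\varepsilon\omega$ for all $\varepsilon\in\mathfrak d$. Then choose a
nondegenerate $\delta\in\mathfrak h$ of order $p>q$ with $p+d_i>q$ for all $i$.
By (\ref{star}), the leading coefficient of $(\delta u)'$ is
$\Psi=\Gamma^{-1}\diag(\beta_a\kappa_a^p)\Gamma$, an invertible matrix over
$\K_N$.

{\em Step 2: its zero set.} By Lemma~\ref{l2}, all symmetries preserve the ring
$\mathcal B=\K_q[u_{q+1},u_{q+2},\dots]$. As its polynomial generators we take
the components $v^a_j$ of $v_j=\Psi u_j$, $j>q$, ordered like the positions.
Let $I$ be the ideal generated by $\delta(\mathcal B)$. It is generated by the
functions $g_i=\sum_kb_{ik}\,\delta z_k$ and $\delta u^a_j$, $j>N$.

By (\ref{lin}), $g_i'=\alpha_i\circ(\delta u)'+O(D^q)$. Hence $g_i$ is the sum
of $v^{a_i}_{p+d_i}$ and a polynomial in the preceding generators. Likewise,
$\delta u^a_j$ is the sum of $v^a_{p+j}$ and such a polynomial. These leading
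generators are distinct, and they include all but finitely many $v^a_j$. So
$\mathcal B/I$ is a polynomial ring over $\K_q$ in finitely many variables.

The centralizer $\mathfrak c$ of $\delta$ in $\mathfrak h$ has codimension at
most $\dim\mathfrak d$, and it preserves $I$. It therefore acts on
$\mathcal B/I$ by meromorphic vector fields in finitely many variables. By the
choice of $q$, this action is faithful on $\mathfrak c\cap\mathfrak d$.

{\em Step 3: counting jets.} Since $\mathfrak c\cap\mathfrak d$ is
finite-dimensional, there is $l$ such that the corresponding vector fields are
determined by their $l$-jets at a generic point. Let $e$ be the dimension of
the space of $l$-jets of vector fields at a point.

Given a finite-dimensional subspace $E\subset\mathfrak h$, choose such a
generic point at which all fields from $E\cap\mathfrak c$ are analytic. If two
of these fields have zero $l$-jet there, so does their commutator. This
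commutator lies in $\mathfrak c\cap\mathfrak d$, and hence it is zero. Thus $E$
contains a commutative subspace of codimension at most
$e_0=e+\dim\mathfrak d$, and $e_0$ does not depend on $E$.

For any $\ell\in\mathfrak d^*$, the skew form $\ell([\cdot,\cdot])$ therefore
has rank at most $2e_0$ on every $E$. So its kernel has codimension at most
$2e_0$ in $\mathfrak h$. The centre is the intersection of these kernels over a
basis of $\mathfrak d^*$. $\square$

\subsection{Commutativity of time-independent symmetries}

Let (\ref{sys}) be time-independent. For each unbounded $a$ take $L_a$ from
Proposition~\ref{p2}. Call $\delta\in\g$ {\em isospectral} if
$\nabla_\delta L_a=0$ for all unbounded $a$, and let $\g^0$ be the space of
isospectral symmetries. Let $k_0\ge1$ be the least integer such that
$\deg A^a_\delta\le k_0$ for all $\delta\in\g$ and all bounded $a$.

\begin{theo}\label{t1}
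For every time-independent NWD system {\rm(\ref{sys})} the following holds.

{\rm(i)} $\g^0$ contains $[\g,\g]$ and has codimension at most $s$ in $\g$.

{\rm(ii)} $[\g^0,\g^0]$ lies in the finite-dimensional space $\g_{k_0}$. If
$\delta\in\g\setminus\g^0$, then $[\delta,\g^0]$ contains symmetries of
arbitrarily high order.

{\rm(iii)} Suppose that $\g$ contains nondegenerate symmetries of arbitrarily
high order. Then $k_0=1$, and the centre of $\g^0$ is an abelian ideal of
finite codimension in $\g$. The centre of $\g$ itself has finite codimension if
and only if $\g=\g^0$.
\end{theo}
{\em Proof.} (i) For $k\ge k_0$ the space $\g_k$ is a subalgebra. This follows
from (\ref{com}) for the unbounded indices and from the definition of $k_0$ for
the others. By Proposition~\ref{p1} it is finite-dimensional. For unbounded
$a$, its image under $\delta\mapsto f^a_\delta\p_\lambda$ lies in
$\C[[\lambda^{-1}]]\p_\lambda$ by Proposition~\ref{p2}, and so has dimension at
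most $1$ by Lemma~\ref{l4}. As $k$ is arbitrary, the same is true of the image
of $\g$. The space $\g^0$ is the intersection of the kernels of these
homomorphisms, of which there are at most $s$.

(ii) For $\delta,\varepsilon\in\g^0$ and unbounded $a$, formula (\ref{com})
gives $\pi^a_{[\delta,\varepsilon]}=0$. Hence
$[\delta,\varepsilon]\in\g_{k_0}$. Now let $f^a_\delta\ne0$. By (i), the
degrees of $\pi^a_\varepsilon$, $\varepsilon\in\g^0$, are unbounded. So are
those of
$\pi^a_{[\delta,\varepsilon]}\equiv f^a_\delta\,\p_\lambda\pi^a_\varepsilon$.

(iii) All indices are now unbounded, so $k_0=1$. Subtracting elements of a
fixed finite-dimensional complement of $\g^0$, we see that $\g^0$ also contains
nondegenerate symmetries of arbitrarily high order. By Proposition~\ref{p4} its
centre has finite codimension, and the centre of an ideal is an ideal. Finally,
if the centre of $\g$ has finite codimension, then $[\g,\g]$ is
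finite-dimensional, and $\g=\g^0$ by (ii). $\square$

\medskip
By (ii), $\g^0$ does not depend on the choice of the $L_a$. We do not know
whether its centre has finite codimension without the nondegeneracy assumption
in (iii).

\begin{cor}\label{c1}
If $s=1$, then $\g$ has an abelian ideal of finite codimension. For any $s$, if
$\dim\g=\infty$, then $\g$ contains an infinite sequence of pairwise commuting
symmetries of increasing orders.
\end{cor}
{\em Proof.} We may assume that $\dim\g=\infty$. Then the orders are unbounded
by Proposition~\ref{p1}. For $s=1$ nondegeneracy is automatic, so (iii)
applies. For any $s$, by (i) and (ii) the centralizer in $\g^0$ of a finite
subset of $\g^0$ has finite codimension in $\g$. The sequence can thus be
chosen inductively. $\square$

\medskip
For a homogeneous system, only finitely many weights occur in $\g_1$, by
Proposition~\ref{p1}. So in our setting the weight condition of
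\cite[Corollary~2]{s0} holds automatically for symmetries of sufficiently high
order. Without homogeneity, however, the conclusion of that corollary can fail
even when $\g_1=0$.

For instance, consider the forced Burgers equation (see e.g.\ \cite{hs})
\begin{equation}\label{bur}
u_t=u_2+2uu_1+W_x,\qquad W=W(x).
\end{equation}
For a differential operator $C=\sum c_j(x)\p_x^j$, the substitution
$u=\psi_x/\psi$ takes the flow $\psi_\tau=C\psi$ to the field $\delta_C$ with
$\delta_Cu=D\bigl(\sum c_j(D+u)^j(1)\bigr)$. We have
$[\delta_B,\delta_C]=\delta_{[C,B]}$ and $\delta_1=0$. Equation (\ref{bur})
corresponds to $H=\p_x^2+W$.

Fix $k\ge1$, and let $B$ be the differential part of $H^{k+1/2}$. Then $[B,H]$
is multiplication by the KdV polynomial $4^{-k}\p_x^{2k+1}W+\cdots$. Choose a
local analytic solution $W$ of the string equation \cite{doug}
\[
[B,H]=1
\]
with $W_{xx}\ne0$. For $k=1$ the equation is $W_{xxx}+6WW_x=4$, the derivative
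of a Painlev\'e~I equation. Then $\delta_B$ and $\delta_{H^j}$, $j\ge1$, are
time-independent local symmetries of (\ref{bur}) of orders $2k+1$ and $2j$, and
\begin{equation}\label{rel}
[\delta_{H^i},\delta_{H^j}]=0,\qquad
[\delta_{H^j},\delta_B]=j\,\delta_{H^{j-1}} .
\end{equation}

We claim that they form a basis of $\g$. Here $T=1$, $\kappa=1$ and
$\delta(V)=O(D)$, which is one degree better than (\ref{at}). So the
subtraction in the proof of Proposition~\ref{p2} goes one step further. It
gives $A_\delta=\pi_\delta(L)+O(D^0)$ with $\pi_\delta\in\lambda\C[\lambda]$,
and (\ref{com}) then holds modulo terms of degree at most $0$.

In particular, an element of $\g_1$ has $P=\beta u_1+b(x,u)$ with constant
$\beta$. The symmetry condition becomes
\[
\beta W_{xx}+b_uW_x-b_{xx}-2ub_x-2(b_{xu}+b)u_1-b_{uu}u_1^2=0 .
\]
The equations $b_{uu}=0$ and $b_{xu}+b=0$ give $b=0$, and then $\beta=0$. Thus
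$\g_1=0$.

By (\ref{rel}) and Theorem~\ref{t1}, all $\delta_{H^j}$ lie in $\g^0$ and
$\g=\C\delta_B\oplus\g^0$. By (\ref{rel}) and (\ref{com}),
$\deg f_{\delta_B}=-1$. So commutation with $\delta_B$ lowers the order of an
isospectral symmetry by exactly $2$, provided this order is at least $3$. An
isospectral symmetry of odd order would thus produce one of order $1$, which is
impossible. Hence all orders in $\g^0$ are even, and subtracting multiples of
the $\delta_{H^j}$ proves the claim.

So all time-independent symmetries of (\ref{bur}) of order at most $2k$
commute, while the centre of $\g$ is only $\C\delta_H$. Now take $s$ uncoupled
copies of (\ref{bur}), with right-hand sides multiplied by $1,\dots,s$. This is
an NWD system with $\dim\g/\g^0=s$, so the bound in Theorem~\ref{t1} is sharp.

\subsection{Time dependence of symmetries}

Now (\ref{sys}) may depend on $t$. Suppose that each $\F_a$ contains a series
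$L_a$ of degree $1$. Let $S^0$ consist of all $\delta\in S$ such that
$\nabla_\delta L_a=0$ for $a=1,\dots,s$.

\begin{theo}\label{t2}
Suppose that for each $a$ at least one of the canonical densities $\res L_a^j$
does not lie in $\im D$.

{\rm(i)} $S^0$ is an ideal of $S$, and $[S^0,S^0]\subset S_1$.

{\rm(ii)} If $\dim S_1<\infty$, then $\dim S/S^0\le3s$. If moreover $S$
contains nondegenerate symmetries of arbitrarily high order, then the centre of
$S^0$ is an abelian ideal of finite codimension in $S$.

{\rm(iii)} If the system and the $L_a$ are time-independent, then
$\p\delta/\p t\in S_1$ for all $\delta\in S^0$, and
\[
\dim S/\g\le3s+\dim S_1 .
\]
\end{theo}
{\em Proof.} (i) By Proposition~\ref{p3}, $\F_a=\C((L_a^{-1}))$. So $S^0$ is
the kernel of the action of $S$ on $\bigoplus_a\F_a$, and hence an ideal. The
inclusion follows from (\ref{com}).

(ii) Let $\tilde S$ be the subalgebra of symmetries that are tame for all $a$.
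By Proposition~\ref{p3}, tameness for a given $a$ is at most one linear
condition. Hence $\dim S/\tilde S\le s$.

For $k\ge1$ the space $\tilde S_k=\tilde S\cap S_k$ is a subalgebra by
(\ref{com}). Its elements with $\deg f^a_\delta\le2-n$ for all $a$ form a
subspace of finite codimension. For such elements, (\ref{time}) shows that the
$\pi^a_\delta$ have constant coefficients. These polynomials have degree at
most $k$ and determine $\delta$ modulo $S_1$. Thus $\dim\tilde S_k<\infty$.

By Lemma~\ref{l4}, the image of each $\tilde S_k$ under
$\delta\mapsto f^a_\delta\p_\lambda$ has dimension at most $2$. The same then
holds for $\tilde S$, and $\dim\tilde S/S^0\le2s$. The assertion on the centre
follows from Proposition~\ref{p4}, as in Theorem~\ref{t1}.

(iii) For $\delta\in S^0$ the field $\p\delta/\p t$ is a symmetry, and
$A^a_{\p\delta/\p t}=\p_tA^a_\delta=(\p_t\pi^a_\delta)(L_a)+O(D)$. This is
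$O(D)$ by (\ref{time}). So $\p/\p t$ maps $S^0$ to $S_1$, with kernel
$S^0\cap\g$. The estimate is trivial if $\dim S_1=\infty$, and otherwise it
follows from (ii). $\square$

\medskip
For $s=1$ and $c=0$ the space $S_1$ consists of contact symmetries. Magadeev
\cite{mag} proved that the contact symmetry algebra of a scalar evolution
equation of order at least two is infinite-dimensional only if the equation is
linearizable by a contact transformation. Together with Propositions~\ref{p1}
and \ref{p2} this gives the following.

\begin{cor}\label{c2}
Let $u_t=F(x,u,\dots,u_n)$, $n\ge2$, be a scalar equation with
$\dim\g=\infty$ that is not linearizable by a contact transformation. Suppose
that $\res L^j\notin\im D$ for some $j$, with $L$ as in
Proposition~{\rm\ref{p2}}. Then the algebra of all its local symmetries
contains a commutative subalgebra of finite codimension consisting of
time-independent symmetries.
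\end{cor}

The condition on the densities cannot be omitted. For the Burgers equation all
$\res L^j$ lie in $\im D$ \cite{hs}, and there are symmetries of arbitrarily
high degree in $t$, cf.\ \cite{ss}.

\subsection{Master symmetries}

Let (\ref{sys}) be time-independent, and suppose that $s=1$ or that $\g$
contains nondegenerate symmetries of arbitrarily high order. By
Theorem~\ref{t1} and Corollary~\ref{c1}, $\g$ has an abelian subalgebra of some
finite codimension $d$. This number depends only on the system, but we have no
explicit general bound for it.

Let $\mathfrak L$ be a Lie algebra of time-independent fields (\ref{vf})
commuting with $D$, and suppose that it contains $\xi_0=D_t-\p_t$. Let $\tau$
be a derivation of $\mathfrak L$, for example commutation with a candidate for
a master symmetry. Put $\xi_j=\tau^j(\xi_0)$.

\begin{cor}\label{c3}
If $\xi_1,\dots,\xi_{2d+1}$ are symmetries of {\rm(\ref{sys})}, then all
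$\xi_j$ are symmetries, and they commute pairwise.
\end{cor}
{\em Proof.} Otherwise let $k$ be the least value of $i+j$ for which
$[\xi_i,\xi_j]\ne0$. Applying $\tau$ to the relations with $i+j=k-1$, we get
$[\xi_i,\xi_{k-i}]=(-1)^i\zeta$, where $\zeta=[\xi_0,\xi_k]\ne0$. Hence
$k>2d+1$ and $\xi_1,\dots,\xi_{k-1}\in\g$.

Take a linear functional $\ell$ with $\ell(\zeta)=1$. The matrix
$\ell([\xi_i,\xi_j])$, $1\le i,j\le k-1$, has entries $0$ for $i+j<k$ and
$\pm1$ for $i+j=k$, so it is nondegenerate. Thus $\xi_1,\dots,\xi_{k-1}$ span a
space of dimension $k-1$ in which every commutative subspace has codimension at
least $(k-1)/2>d$. This contradicts the choice of $d$. $\square$

\medskip
Theorem~1 of \cite{s0} requires homogeneity and a weight condition for each
member of the hierarchy. For the hierarchy generated from the system itself,
Corollary~\ref{c3} replaces these by finitely many conditions, and it also
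yields commutativity. As in that theorem, the iterates are assumed to stay in
the chosen class of functions. The corollary does not assert that their orders
grow.

\end{document}
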